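# Exact Second-Order Asymptotics and Sharp Composition of Maximal α-Leakage for Quantum Privacy Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Yu and Cheng showed that the maximal α-leakage of $n$ uses of a quantum privacy mechanism grows at the rate of the sandwiched Rényi capacity $C^*_\alpha$. We determine this leakage up to a bounded term. For every mechanism and every $1<\alpha<\infty$, it either equals $nC^*_\alpha$ for all $n$, or equals $nC^*_\alpha-\frac12\log n+O(1)$. A single-letter commutation condition decides which case occurs. The same dichotomy holds for α-leakage and for quantum secrets. We also show that an explicit measurement attains the measured Rényi divergence within $11+\log\alpha$, in every dimension. Finally, we show that the previously stated composition property is false, and we give a sharp replacement. The worst-case excess leakage of $m$ releases of dimension $d$ is $(m-1)\log\log d+O(1)$.

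## 1 Introduction

### 1.1 Background

Maximal leakage [2] measures how much released data helps an adversary to guess a secret. Liao *et al.* [3] embedded it in the family of maximal α-leakages. For data encoded in quantum states, the case $\alpha=\infty$ is studied in [4, 5].

Yang, Yu and Cheng [1] treated all $\alpha\ge1$. For $\alpha>1$ they identified maximal α-leakage with measured Rényi capacity, and its regularization with sandwiched Rényi capacity.

Such regularization results rest on pinching [6, 7, 8]. For $n$ copies of $d$-dimensional states, [7, Lemma 3] bounds the gap between the sandwiched and measured divergences by $(d-1)\log(n+1)$, or twice that when $\alpha>2$. The capacity argument in [1] also loses a dimension-dependent multiple of $\log n$. Rounding the spectrum, as Tomamichel and Hayashi do [10], removes the dimension from such coefficients.

In the other direction, the gap is strictly positive for noncommuting states [9]. We know of no earlier proof that it grows with $n$. A term $\frac12\log n$ does appear in the $U(1)$-asymmetry of tensor powers [11]. That result concerns one fixed dephasing map, whereas an adversary may use any measurement.

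Composition is the other basic question about repeated releases. Subadditivity of maximal α-leakage is stated in [1, Thm. 5]. Alabi and Nuradha [12] observe that nonadditivity of measured divergences obstructs composition for quantum differential privacy. Their counterexample to basic composition uses correlated outputs. Our releases are independent given the data.

### 1.2 Problem Formulation

Data $X$ on a finite set $\mathcal X$ are correlated with a secret $S$. A mechanism $\mathscr N:x\mapsto\rho_B^x$ releases a quantum system $B$. The α-leakage $\mathcal L_\alpha(S\to B)$ compares the adversary's best expected gain with and without $B$. Its supremum over secrets is the maximal α-leakage $\mathcal L^{\max}_\alpha(\mathscr N)$. We ask:

*How much do $n$ releases leak, beyond the first-order rate, and how far can this exceed the sum of the individual leakages?*

### 1.3 Main Contributions

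First, we sharpen [1, Thm. 7] to a dichotomy (Theorem 1). For $1<\alpha<\infty$,

$$
\mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})=nC^*_\alpha(\mathscr N)\ \text{ for all }n,\qquad\text{or}\qquad \mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})=nC^*_\alpha(\mathscr N)-\tfrac12\log n+O(1).
$$

The coefficient $\frac12$ depends on neither $\alpha$ nor the dimension. Theorem 2 sharpens [1, Thm. 6] on α-leakage in the same way, including $\alpha=1$.

Second, we evaluate the measured Rényi divergence up to a dimension-free constant (Theorem 5).

Third, we prove that a further release through $\mathscr N$ adds at most $C^*_\alpha(\mathscr N)$ to the leakage. In contrast, two mechanisms that each leak at most $\varepsilon$ can jointly leak an arbitrarily large amount. We find the sharp dependence on the dimension (Theorem 6).

Finally, we treat quantum secrets and quantum data, the first open problem in [1] (Theorem 7).

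The upper bounds in Theorems 1, 2 and 5 use complex interpolation. Beigi [13] applied this method to sandwiched divergences, and Sutter, Berta and Tomamichel [14] used Hirschman's refinement [15] for trace inequalities. Our new step uses it to bound every measurement by a time-averaged operator.

Section 2 collects known facts, Section 3 states the results, and Section 4 discusses them. The proofs are in Appendices A–G.

## 2 Preliminaries

### 2.1 Notation

Hilbert spaces are finite-dimensional, logarithms are natural, and matrix powers are taken on the support. We write $\|\cdot\|_r$ for the Schatten norm and $\theta:=(\alpha-1)/\alpha$.

For $\sigma>0$ and $k\in\mathbb Z$, let $\Pi_k$ be the spectral projection of $\sigma$ onto $(e^{-k-1},e^{-k}]$. The *rounding* of $\sigma$ and its *coarse pinching* are

$$
\hat\sigma:=\sum_k e^{-k}\Pi_k,\qquad \mathscr P_\sigma(\cdot):=\sum_k\Pi_k(\cdot)\Pi_k .
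$$

Thus $\sigma\le\hat\sigma\le e\sigma$.

### 2.2 Information-Theoretic Quantities

**Definition 1.** Let $\rho$ be a state, $\sigma>0$ and $\alpha>1$. Values at $\alpha=1$ are defined by limits, and singular $\sigma$ are treated with the usual support conventions.

1. **Sandwiched Rényi divergence.** With $Y:=\sigma^{-\theta/2}\rho\sigma^{-\theta/2}$, put $Q^*_\alpha(\rho\|\sigma):=\operatorname{Tr}Y^\alpha$ and $D^*_\alpha:=\frac1{\alpha-1}\log Q^*_\alpha$. We write $\tau:=Y^\alpha/\operatorname{Tr}Y^\alpha$.
2. **Measured Rényi divergence.** Put $Q^{\mathbb M}_\alpha(\rho\|\sigma):=\sup\sum_y(\operatorname{Tr}\rho M_y)^\alpha(\operatorname{Tr}\sigma M_y)^{1-\alpha}$, the supremum being over POVMs, and $D^{\mathbb M}_\alpha:=\frac1{\alpha-1}\log Q^{\mathbb M}_\alpha$.
3. **Sandwiched Rényi information.** $I^*_\alpha(S:B)_\rho:=\min_{\sigma_B}D^*_\alpha(\rho_{SB}\|\rho_S\otimes\sigma_B)$, the minimum being over states.
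4. **Sandwiched Arimoto information.** $I^{\mathrm A,*}_\alpha(S:B)_\rho:=H_\alpha(S)+\min_{\sigma_B}D^*_\alpha(\rho_{SB}\|\mathbb 1_S\otimes\sigma_B)$, where $H_\alpha$ is the Rényi entropy.
5. **Sandwiched Rényi capacity.** $C^*_\alpha(\mathscr N):=\max_q I^*_\alpha(X:B)$, the maximum being over input distributions $q$.

Both divergences satisfy data processing and are nonincreasing in $\sigma$. Moreover, $D^{\mathbb M}_\alpha\le D^*_\alpha$, and $D^*_\alpha$ is additive.

Define the tilted state $\rho^{(\alpha)}_{SB}:=\rho_S^{(\alpha-1)/2}\rho_{SB}\rho_S^{(\alpha-1)/2}/\operatorname{Tr}\rho_S^\alpha$. Tilting is a bijection on bipartite states and commutes with channels on $B$. Substitution gives

$$
H_\alpha(S)_\rho+D^*_\alpha(\rho_{SB}\|\mathbb 1\otimes\sigma)=D^*_\alpha\big(\rho^{(\alpha)}_{SB}\big\|\rho^{(\alpha)}_S\otimes\sigma\big).\tag{1}
$$

**Lemma 1** (Variational formula [9]). For $\alpha>1$,

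$$
D^{\mathbb M}_\alpha(\rho\|\sigma)=\sup_{\omega>0}\Big\{\tfrac1\theta\log\operatorname{Tr}\rho\,\omega^\theta-\log\operatorname{Tr}\sigma\omega\Big\}.
$$

For $\alpha=1$ the first term is $\operatorname{Tr}\rho\log\omega$. By continuity, any $\omega\ge0$ whose support contains that of $\rho$ may be used.

**Lemma 2** (Rényi center). Let $1\le\alpha<\infty$.

(a) The minimizer $\sigma_\star$ in item 4 is unique and has the same support as $\rho_B$. The state $\tau$ of the pair $(\rho_{SB},\mathbb 1\otimes\sigma_\star)$ satisfies $\operatorname{Tr}_S\tau=\sigma_\star$.

(b) For $\alpha>1$, we have $C^*_\alpha(\mathscr N)=\min_\sigma\max_xD^*_\alpha(\rho_B^x\|\sigma)$, with a unique minimizer $\sigma_\star$, called the *center*. For every capacity-achieving $q$, the center is the minimizer in (a) for the input $p\propto q^{1/\alpha}$.

*Proof.* (a) For $\alpha=1$ the minimizer is $\rho_B$. For $\alpha>1$, data processing confines a minimizer $\sigma$ to the support of $\rho_B$, and finiteness makes the supports equal. Perturb $\sigma^{-\theta}$ to $\sigma^{-\theta/2}(1+\epsilon Z)\sigma^{-\theta/2}$ with $Z$ Hermitian. The derivative of $Q^*_\alpha$ is $\alpha\operatorname{Tr}ZY^\alpha$, and that of $\operatorname{Tr}\sigma$ is $-\theta^{-1}\operatorname{Tr}Z\sigma$. Hence $\operatorname{Tr}_SY^\alpha\propto\sigma$. This fixed-point equation has a unique solution [7, Lemma 5].

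(b) The identity is [16, Prop. 4.2]. It makes any optimal $q$ and any minimizing $\sigma$ a saddle point of $\sum_xq(x)Q^*_\alpha(\rho_B^x\|\sigma)$. Now apply (1) and (a). ∎

We restrict $B$ to the support of $\sigma_\star$ whenever this state is used. This changes none of our quantities.

## 3 Information Leakage Measures and Main Results

### 3.1 α-Leakage and Maximal α-Leakage

**Definition 2** (α-leakage). For a bipartite state $\rho_{SB}$ and $\alpha>1$,

$$
\mathcal L_\alpha(S\to B)_\rho:=H_\alpha(S)_\rho+\sup_{\omega>0,\ \operatorname{Tr}_S\omega\le\mathbb 1_B}\ \tfrac1\theta\log\operatorname{Tr}\rho_{SB}\,\omega^\theta .
$$

For $\alpha=1$ the last expression is replaced by $\operatorname{Tr}\rho_{SB}\log\omega$.

For classical $S$, operator concavity and monotonicity let us take $\omega=\sum_s|s\rangle\langle s|\otimes M_s$ for a POVM $\{M_s\}$. This recovers the definition in [1]. For quantum $S$, it extends the decoding interpretation of min-entropy [17] to finite $\alpha$. Lemma 1 gives, for every state $\sigma_B$,

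$$
\mathcal L_\alpha(S\to B)\le H_\alpha(S)+D^{\mathbb M}_\alpha(\rho_{SB}\|\mathbb 1\otimes\sigma_B).\tag{2}
$$

Maximal α-leakage is the supremum of $\mathcal L_\alpha(S\to B)$ over classical $S$ forming a Markov chain $S-X-B$. Data are assumed to have full support but may be correlated across uses. For $\alpha>1$, [1, Thms. 2 and 3] state that

$$
\mathcal L^{\max}_\alpha(\mathscr N)=\sup_{p_X}\mathcal L_\alpha(X\to B)=\inf_\sigma\max_xD^{\mathbb M}_\alpha(\rho_B^x\|\sigma).\tag{3}
$$

For $\alpha=1$, maximal leakage equals $\mathcal L_1(X\to B)$.

### 3.2 Main Results: Second-Order Asymptotics

**Theorem 1** (Dichotomy for maximal α-leakage). Let $1<\alpha<\infty$, and let $\mathscr N$ have center $\sigma_\star$.

(a) Suppose some capacity-achieving $q$ satisfies $[\rho_B^x,\sigma_\star]=0$ whenever $q(x)>0$. Then $\mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})=nC^*_\alpha(\mathscr N)$ for all $n$.

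(b) Otherwise,

$$
\mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})=nC^*_\alpha(\mathscr N)-\tfrac12\log n+O(1).
$$

In both cases, with $d=\dim B$ and $V$ the variance of $\log\sigma_\star$ in the state $\sigma_\star$,

$$
0\le nC^*_\alpha(\mathscr N)-\mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})\le\min\Big\{\tfrac12\log\big(2\pi e^3(2nV+1)\big),\ 2+\log(1+n\log d)\Big\}.\tag{4}
$$

*Remark 1.* Product strategies give $\mathcal L^{\max}_\alpha(\mathscr N^{\otimes n})\ge n\mathcal L^{\max}_\alpha(\mathscr N)$. So case (a) holds exactly when $\mathcal L^{\max}_\alpha(\mathscr N)=C^*_\alpha(\mathscr N)$.

*Remark 2.* Both cases occur for qubits with noncommuting outputs. The four BB84 states have center $\mathbb 1/2$ by symmetry, which gives (a). Two distinct nonorthogonal pure states give (b). Indeed, a center commuting with both would be $\mathbb 1/2$. By Lemma 2 it would also be a mixture of the two states, which is impossible.

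**Theorem 2** (Dichotomy for α-leakage). Let $1\le\alpha<\infty$, and let $\rho_{SB}$ be any bipartite state, with $\sigma_\star$ as in Lemma 2(a). Then

$$
\mathcal L_\alpha(S^n\to B^n)_{\rho^{\otimes n}}=\begin{cases}nI^{\mathrm A,*}_\alpha(S:B)_\rho,&[\rho_{SB},\mathbb 1\otimes\sigma_\star]=0;\\[2pt] nI^{\mathrm A,*}_\alpha(S:B)_\rho-\frac12\log n+O(1),&\text{otherwise.}\end{cases}
$$

Appendix D derives both theorems from the next two propositions, which are proved in Appendices A and C.

**Proposition 3** (Achievability). Let $1\le\alpha<\infty$, let $\rho$ be a state and let $\sigma>0$. Let $K$ be the random integer with $\Pr\{K=k\}=\operatorname{Tr}\tau\Pi_k$, and let $H(K)$ be its Shannon entropy. Then

$$
D^{\mathbb M}_\alpha(\rho\|\sigma)\ge D^*_\alpha(\rho\|\sigma)-H(K)-1 .
$$

For the pair $(\rho_{SB},\mathbb 1\otimes\sigma_\star)$, also $\mathcal L_\alpha(S\to B)\ge I^{\mathrm A,*}_\alpha(S:B)-H(K)-1$.

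**Proposition 4** (Optimality). Fix $1\le\alpha<\infty$, $\sigma>0$ and a finite set of states. There is a constant $c$ with the following property. If $\rho_1,\dots,\rho_n$ belong to the set and $m\ge1$ of them fail to commute with $\sigma$, then

$$
D^{\mathbb M}_\alpha(\rho_1\otimes\dots\otimes\rho_n\|\sigma^{\otimes n})\le\sum_jD^*_\alpha(\rho_j\|\sigma)-\tfrac12\log m+c .
$$

*Remark 3.* With the entropy estimate (9) below, the propositions also give, for noncommuting $\rho$ and $\sigma>0$,

$$
D^{\mathbb M}_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})=nD^*_\alpha(\rho\|\sigma)-\tfrac12\log n+O(1).
$$

At $\alpha=1$ this is the exact rate of convergence in the Hiai–Petz theorem [6].

### 3.3 A Dimension-Free One-Shot Formula

**Theorem 5** (Coarse pinching is optimal up to a constant). Let $1\le\alpha<\infty$ and $c_\alpha:=11+\log\alpha$. For every state $\rho$ and every $\sigma>0$,

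$$
D^*_\alpha(\mathscr P_\sigma(\rho)\|\hat\sigma)\le D^{\mathbb M}_\alpha(\rho\|\sigma)\le D^*_\alpha(\mathscr P_\sigma(\rho)\|\hat\sigma)+c_\alpha .
$$

The proof is in Appendix E. Since $\mathscr P_\sigma(\rho)$ and $\hat\sigma$ commute, the outer divergence is an explicit classical one. Standard pinching bounds compare it with $D^*_\alpha(\rho\|\sigma)$ and lose a term that grows with the number of blocks. Theorem 5 has no such term.

### 3.4 Composition

For mechanisms $\mathscr N_i:x\mapsto\rho^x_{B_i}$ on the same data, write $(\mathscr N_1,\dots,\mathscr N_m)$ for $x\mapsto\rho^x_{B_1}\otimes\dots\otimes\rho^x_{B_m}$.

**Theorem 6** (Sharp composition). Let $1<\alpha<\infty$.

(a) $\mathcal L^{\max}_\alpha(\mathscr N_1,\mathscr N_2)\le\mathcal L^{\max}_\alpha(\mathscr N_1)+C^*_\alpha(\mathscr N_2)$.

(b) If every $B_i$ has dimension at most $d$, then

$$
\mathcal L^{\max}_\alpha(\mathscr N_1,\dots,\mathscr N_m)\le\sum_i\mathcal L^{\max}_\alpha(\mathscr N_i)+(m-1)\big(2+\log(1+\log d)\big).
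$$

(c) Let $\varepsilon>0$ and $m\ge2$. For every $d\ge9$ there are mechanisms of output dimension at most $d$ such that

$$
\mathcal L^{\max}_\alpha(\mathscr N_i)\le\varepsilon\ \text{ for all }i,\qquad\mathcal L^{\max}_\alpha(\mathscr N_1,\dots,\mathscr N_m)\ge(m-1)\log\log d-c,
$$

where $c$ depends only on $\alpha,\varepsilon,m$.

The proof is in Appendix F.

*Remark 4.* Part (c) refutes the subadditivity stated in [1, Thm. 5] for every $1<\alpha<\infty$. The argument there treats $D^{\mathbb M}_\alpha$ as additive, although it is only superadditive. Subadditivity also fails at $\alpha=1$. Together with product strategies, it would make $\mathcal L_1(X^n\to B^n)$ linear in $n$, contradicting Theorem 2. Formula (3) does not depend on that argument.

### 3.5 Quantum Secrets and Quantum Data

Let $\mathcal L^{\max,\mathrm q}_\alpha$ be the supremum of $\mathcal L_\alpha(S\to B)$ over all extensions of the data to a finite-dimensional quantum system $S$. For a quantum channel $\mathscr E_{A\to B}$, put $I^*_\alpha(\mathscr E):=\max_{\xi_{RA}}I^*_\alpha(R:B)_{\mathscr E(\xi)}$.

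**Theorem 7.** Let $1<\alpha<\infty$.

(a) For classical data,

$$
\mathcal L^{\max}_\alpha(\mathscr N)\le\mathcal L^{\max,\mathrm q}_\alpha(\mathscr N)\le\min\{C^*_\alpha(\mathscr N),\ \mathcal L^{\max}_\alpha(\mathscr N)+c_\alpha\}.
$$

Hence Theorem 1 also holds for $\mathcal L^{\max,\mathrm q}_\alpha$.

(b) For any quantum channel $\mathscr E$ and any full-rank data state on $A^n$,

$$
nI^*_\alpha(\mathscr E)-\tfrac12\log n-O(1)\le\mathcal L^{\max,\mathrm q}_\alpha(\mathscr E^{\otimes n})\le nI^*_\alpha(\mathscr E).
$$

The proof is in Appendix G. By (a), the coefficient $\frac12$ in (b) cannot be lowered, even for measure-and-prepare channels.

## 4 Discussion

For finite $\alpha$, the leakage of a single release is not a safe privacy budget, since it can be arbitrarily small while two releases leak arbitrarily much. The sandwiched capacity is a safe budget by Theorem 6(a). By Theorem 1, no smaller charge per use is valid, and its total overestimate is either zero or $\frac12\log n+O(1)$. By Theorem 7(a), these conclusions also hold for quantum secrets.

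Two questions remain open.

1. We do not identify the bounded term in Theorems 1 and 2, or show that it converges.
2. For general quantum channels we prove only the two-sided bound of Theorem 7(b). A dichotomy would need a version of Proposition 4 for inputs entangled across uses.

## Appendix A: Proof of Proposition 3

Write $\mathscr P=\mathscr P_\sigma$, $Q=Q^*_\alpha(\rho\|\sigma)$ and $w_k=\operatorname{Tr}\tau\Pi_k$. Cauchy–Schwarz gives $\tau\le\sum_{w_k>0}w_k^{-1}\Pi_k\tau\Pi_k$. By operator monotonicity of the logarithm,

$$
D(\tau\|\mathscr P(\tau)):=\operatorname{Tr}\tau\big(\log\tau-\log\mathscr P(\tau)\big)\le H(K).\tag{5}
$$

The operator $G:=\sigma\hat\sigma^{-1}$ has spectrum in $(e^{-1},1]$, so $C:=(eG)^{-\theta/2}$ is a contraction. Define

$$
W:=C\,\mathscr P(\tau)\,C,\qquad\omega:=\hat\sigma^{-1}W .
$$

Since $W$ commutes with $\hat\sigma$, we have $\omega\ge0$. Also $\operatorname{Tr}\sigma\omega=\operatorname{Tr}GW\le1$. For the pair $(\rho_{SB},\mathbb 1\otimes\sigma_\star)$, the operators $\Pi_k$, $C$ and $\hat\sigma$ act on $B$ alone. Lemma 2(a) then gives $\operatorname{Tr}_S\omega=GC^2\le\mathbb 1_B$.

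Let $\alpha>1$. In this case singular $\omega$ are admissible by continuity. Hansen's inequality [18] states that $(CZC)^\theta\ge CZ^\theta C$ for $Z\ge0$ and a Hermitian contraction $C$. We have

$$
\rho=Q^{1/\alpha}\sigma^{\theta/2}\tau^{1-\theta}\sigma^{\theta/2},\qquad\omega^\theta=\hat\sigma^{-\theta/2}W^\theta\hat\sigma^{-\theta/2},\qquad G^{\theta/2}C=e^{-\theta/2}\mathbb 1 .
$$

Therefore

$$
\operatorname{Tr}\rho\,\omega^\theta\ge e^{-\theta}Q^{1/\alpha}\operatorname{Tr}\tau^{1-\theta}\mathscr P(\tau)^\theta\ge Q^{1/\alpha}e^{-\theta(1+D(\tau\|\mathscr P(\tau)))}.
$$

The last step is Jensen's inequality in the eigenbases of $\tau$ and $\mathscr P(\tau)$. With (5),

$$
\tfrac1\theta\log\operatorname{Tr}\rho\,\omega^\theta\ge D^*_\alpha(\rho\|\sigma)-1-H(K).
$$

For $\alpha=1$ we have $\omega=\hat\sigma^{-1}\mathscr P(\rho)$. The same bound for $\operatorname{Tr}\rho\log\omega$ follows from (5) and $\hat\sigma\le e\sigma$. Lemma 1 and Definition 2 now give the two claims. ∎

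## Appendix B: An Interpolation Lemma

In Appendices B, C and E, put $r:=2\alpha$ and $\kappa:=(\alpha-1)/(r-1)$.

We use Hirschman's inequality [15] (see also [14]). For $0<\eta<1$, let $\beta_\eta$ be the probability density

$$
\beta_\eta(t)=\frac{\sin\pi\eta}{2\eta(\cosh\pi t+\cos\pi\eta)} .
$$

If $g$ is bounded and continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside, then

$$
\log|g(\eta)|\le(1-\eta)\!\int\!\beta_{1-\eta}(t)\log|g(it)|\,dt+\eta\!\int\!\beta_\eta(t)\log|g(1+it)|\,dt .
$$

For $\alpha>1$ set $h=\alpha-\frac12$, $\eta=(\alpha-1)/h$ and $\mu(t):=h^{-1}\beta_\eta(t/h)$. The density $\mu$ is even and decreases in $|t|$. Since $\sin(\pi\eta/2)\le\pi\eta/2$ and $\cos(\pi\eta/2)\ge1-\eta$,

$$
\mu(0)=\frac{\tan(\pi\eta/2)}{2\eta h}\le\frac{\pi}{4(1-\eta)h}=\frac\pi2 .
$$

As $\alpha\downarrow1$, $\mu$ converges pointwise, hence in $L^1$, to the density $\pi/(1+\cosh2\pi t)$. We use this density for $\alpha=1$. It has the same properties.

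**Lemma 3.** Let $\alpha>1$ and $\sigma>0$. Let $F$ be an entire matrix-valued function, bounded on $-\frac12\le\operatorname{Re}\zeta\le\alpha-1$, with $F(0)^\dagger F(0)=\rho$. Suppose that $\|F(\zeta)\|_2^2=Q_+$ on the line $\operatorname{Re}\zeta=\alpha-1$. Put

$$
\rho_-:=\int\mu(t)\,F(-\tfrac12+it)^\dagger F(-\tfrac12+it)\,dt .
$$

Then $Q^{\mathbb M}_\alpha(\rho\|\sigma)\le Q_+^{1-\kappa}\,Q^*_r(\rho_-\|\sigma)^\kappa$.

*Proof.* Fix a POVM $\{M_y\}$ with nonzero elements, and put $f_y(\zeta)=F(\zeta)M_y^{1/2}$. Then $\|f_y(0)\|_2^2=\operatorname{Tr}\rho M_y$. Define

$$
u_y=\int\beta_{1-\eta}(t)\,\|f_y(\alpha-1+iht)\|_2^2\,dt,\qquad v_y=\operatorname{Tr}\rho_-M_y,\qquad s_y=\operatorname{Tr}\sigma M_y .
$$

Apply Hirschman's inequality, in the variable $z=(\alpha-1-\zeta)/h$, to the Hilbert–Schmidt inner product of $f_y(\zeta)$ with a unit vector along $f_y(0)$. Cauchy–Schwarz and Jensen's inequality give $\operatorname{Tr}\rho M_y\le u_y^{1-\eta}v_y^\eta$.

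The exponents satisfy $\alpha(1-\eta)=1-\kappa$, $\alpha\eta=r\kappa$ and $1-\alpha=(1-r)\kappa$. Hölder's inequality therefore yields

$$
\sum_y(\operatorname{Tr}\rho M_y)^\alpha s_y^{1-\alpha}\le\Big(\sum_yu_y\Big)^{1-\kappa}\Big(\sum_yv_y^rs_y^{1-r}\Big)^\kappa .
$$

The first sum on the right is $Q_+$. The second is at most $Q^*_r(\rho_-\|\sigma)$ by data processing. ∎

## Appendix C: Proof of Proposition 4

**Step 1: reduction to a time average.** For any state $\rho$ and any $\sigma>0$, put $U_t=\sigma^{it/r}$ and $T=\tau^{1/r}$. We claim that

$$
D^{\mathbb M}_\alpha(\rho\|\sigma)\le D^*_\alpha(\rho\|\sigma)+\frac r{r-1}\log\Big\|\int\mu(t)\,U_tTU_t^\dagger\,dt\Big\|_r .\tag{6}
$$

For $\alpha>1$, apply Lemma 3 to $F(\zeta)=Y^{(1+\zeta)/2}\sigma^{(\alpha-1-\zeta)/r}$. Then $F(0)^\dagger F(0)=\rho$, $Q_+=\operatorname{Tr}Y^\alpha$, and

$$
\rho_-=\sigma^{\frac{r-1}{2r}}\Big(\int\mu(t)\,U_tY^{1/2}U_t^\dagger\,dt\Big)\sigma^{\frac{r-1}{2r}} .
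$$

Since $Y^{1/2}=Q_+^{1/r}T$, we obtain (6). For $\alpha=1$, use $D^{\mathbb M}_1\le D^{\mathbb M}_\alpha$ and let $\alpha\downarrow1$ on the right.

**Step 2: decay of overlaps.** For one factor $(\rho_j,\sigma)$, put $\varphi_j(t)=\|T^{1/2}U_tT^{1/2}\|_r$. The Araki–Lieb–Thirring inequality states that $\operatorname{Tr}(Z^{1/2}Z'Z^{1/2})^\alpha\le\operatorname{Tr}Z^\alpha Z'^\alpha$ for $Z,Z'\ge0$ and $\alpha\ge1$. It gives

$$
\varphi_j(t)^r\le\operatorname{Tr}\tau^{1/2}U_t\tau^{1/2}U_t^\dagger=1-\tfrac12\big\|\tau^{1/2}-U_t\tau^{1/2}U_t^\dagger\big\|_2^2 .
$$

Thus $\varphi_j\le1$ always. Near $t=0$, the right side is

$$
1-\frac{t^2}{2r^2}\big\|[\log\sigma,\tau^{1/2}]\big\|_2^2+O(|t|^3).
$$

This commutator vanishes exactly when $[\rho_j,\sigma]=0$. Since the set of states is finite, there are $\gamma,t_0>0$ such that every noncommuting factor has $\varphi_j(t)\le e^{-\gamma t^2}$ for $|t|\le t_0$.

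From now on, $T$ and $U_t$ belong to the pair $(\bigotimes_j\rho_j,\sigma^{\otimes n})$. Both are tensor products, so

$$
\|T^{1/2}U_tT^{1/2}\|_r\le e^{-\gamma mt^2}\qquad(|t|\le t_0).\tag{7}
$$

**Step 3: almost orthogonality.** This step is in the spirit of the Cotlar–Stein lemma. Put $N=\lceil\sqrt m\rceil$ and $\delta=t_0/N$, so that $m\delta^2\ge t_0^2/4$.

Let $R$ be the block row $(U_{j\delta}T^{1/2})_{j=0}^{N-1}$. Then

$$
RR^\dagger=\sum_{j=0}^{N-1}U_{j\delta}TU_{j\delta}^\dagger,\qquad R^\dagger R=\sum_{|l|<N}J_l\otimes T^{1/2}U_{l\delta}T^{1/2},
$$

where $J_l$ is the $N\times N$ matrix with ones on its $l$-th diagonal. These two operators have equal norms, and $\|J_l\|_r\le N^{1/r}$. By (7),

$$
\|RR^\dagger\|_r\le bN^{1/r},\qquad b:=\sum_{l\in\mathbb Z}e^{-\gamma t_0^2l^2/4}.
$$

For any interval $I=[a,a+t_0]$, it follows that

$$
\Big\|\int_IU_tTU_t^\dagger\,dt\Big\|_r=\Big\|\int_a^{a+\delta}U_sRR^\dagger U_s^\dagger\,ds\Big\|_r\le bt_0N^{1/r-1}.\tag{8}
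$$

Split $\mathbb R$ into the intervals $I_l=[lt_0,(l+1)t_0]$. Monotonicity of $\mu$ gives $\sum_l\sup_{I_l}\mu\le2\mu(0)+1/t_0\le\pi+1/t_0$. The integrand is positive semidefinite, so (8) bounds the norm in (6) by $b(\pi t_0+1)N^{1/r-1}$.

The last term of (6) is therefore at most $-\log N+c\le-\frac12\log m+c$. ∎

## Appendix D: Proofs of Theorems 1 and 2

**Entropy estimates.** For an $n$-fold tensor power, $K$ is the integer part of a sum of $n$ independent copies of $-\log\sigma$, measured in $\tau$. If one copy has variance $V$, then $\operatorname{Var}K\le2nV+\frac12$. The standard bound $H(K)\le\frac12\log\big(2\pi e(\operatorname{Var}K+\frac1{12})\big)$ gives

$$
H(K)\le\tfrac12\log\big(2\pi e(2nV+1)\big).\tag{9}
$$

When $\sigma=\mathbb 1\otimes\sigma_\star$, Lemma 2(a) lets us compute the law of $K$ in $\sigma_\star^{\otimes n}$. Then $K\ge0$ and $\mathbb EK\le n\log d$. The geometric law maximizes entropy for a given mean, so

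$$
H(K)\le1+\log(1+n\log d).\tag{10}
$$

**Proof of Theorem 2.** The fixed-point equation tensorizes. By [7, Lemma 5], its unique solution is a minimizer, so $\sigma_\star^{\otimes n}$ is the minimizer for $\rho^{\otimes n}$. Inequality (2) bounds the leakage by $nI^{\mathrm A,*}_\alpha$.

In the commuting case, $\omega=(\sigma_\star^{-1}\tau)^{\otimes n}$ is admissible and attains this bound.

Otherwise, (2) and Proposition 4 with $m=n$ give the upper bound. Proposition 3 and (9) give the lower bound. ∎

**Proof of Theorem 1.** Write $C^*=C^*_\alpha(\mathscr N)$. Taking $\sigma_\star^{\otimes n}$ in (3) gives the left inequality of (4).

*Lower bound (achievability).* Let $q$ achieve capacity, and use the input $p^{\otimes n}$ with $p\propto q^{1/\alpha}$ in (3). By (1), its sandwiched Arimoto information is $nC^*$. Proposition 3, (9) and (10) prove the right inequality of (4). Part (a) follows from the commuting case of Theorem 2.

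*Upper bound (optimality).* Assume that the condition in (a) fails. Call $x$ *active* if $D^*_\alpha(\rho_B^x\|\sigma_\star)=C^*$. Let $\mathcal X_0$ be the set of active letters whose outputs commute with $\sigma_\star$.

Suppose $\mathcal X_0\ne\emptyset$. The restriction of $\mathscr N$ to $\mathcal X_0$ has capacity strictly below $C^*$, since otherwise (a) would apply. Mix its center with a small multiple of $\sigma_\star$. This gives a state $\sigma_0>0$ with $\max_{x\in\mathcal X_0}D^*_\alpha(\rho_B^x\|\sigma_0)<C^*$.

All divergences from $\sigma_0$ are finite. So there are $\nu\in(0,1)$ and $g>0$ such that every string with at most $\nu n$ letters outside $\mathcal X_0$ satisfies

$$
D^*_\alpha(\rho^{x^n}\|\sigma_0^{\otimes n})\le n(C^*-g).
$$

If $\mathcal X_0=\emptyset$, take $\sigma_0=\sigma_\star$ and $\nu=\frac12$. There are then no such strings.

Every other string falls into one of two classes.

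- It has at least $\nu n/2$ inactive letters. Then $D^*_\alpha(\rho^{x^n}\|\sigma_\star^{\otimes n})\le n(C^*-g')$ for a fixed $g'>0$.
- It has at least $\nu n/2$ letters whose outputs do not commute with $\sigma_\star$. Then Proposition 4 gives $D^{\mathbb M}_\alpha(\rho^{x^n}\|\sigma_\star^{\otimes n})\le nC^*-\frac12\log(\nu n/2)+c$.

Use the state $\frac12(\sigma_\star^{\otimes n}+\sigma_0^{\otimes n})$ in (3). It dominates half of each component, so it adds at most $\log2$ to each bound. The maximum over all strings is thus at most $nC^*-\frac12\log n+O(1)$. ∎

## Appendix E: Proof of Theorem 5

Put $\bar\rho=\mathscr P_\sigma(\rho)$. Since $\sigma\le\hat\sigma\le e\sigma$,

$$
D^{\mathbb M}_\alpha(\rho\|\hat\sigma)\le D^{\mathbb M}_\alpha(\rho\|\sigma)\le D^{\mathbb M}_\alpha(\rho\|\hat\sigma)+1.\tag{11}
$$

Measuring in a joint eigenbasis of $\bar\rho$ and $\hat\sigma$ proves the lower bound. For the upper bound it suffices to treat $\alpha>1$ and then let $\alpha\downarrow1$.

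**Step 1: interpolation along the likelihood ratio.** Let $\Lambda=\bar\rho\hat\sigma^{-1}$, let $E_l$ be its spectral projection onto $(e^{l-1},e^l]$, and put $\hat\Lambda=\sum_le^lE_l$. Then $\Lambda\le\hat\Lambda\le e\Lambda$. The $E_l$ commute with the $\Pi_k$, and the support of $\hat\Lambda$ contains that of $\rho$.

Apply Lemma 3 to the pair $(\rho,\hat\sigma)$ with $F(\zeta)=\rho^{1/2}\hat\Lambda^{\zeta/2}$. Here

$$
Q_+=\operatorname{Tr}\bar\rho\,\hat\Lambda^{\alpha-1}\le e^{\alpha-1}Q^*_\alpha(\bar\rho\|\hat\sigma).\tag{12}
$$

On the line $\zeta=-\frac12+it$, the operator $F^\dagger F$ is positive semidefinite and $4\pi$-periodic in $t$. Its average over a period is $\sum_le^{-l/2}E_l\rho E_l$. Unimodality gives $\sum_{j\in\mathbb Z}\mu(t+4\pi j)\le\mu(0)+\frac1{4\pi}$. Since $1+4\pi\mu(0)\le1+2\pi^2<21$,

$$
\rho_-\le21\sum_le^{-l/2}E_l\rho E_l .
$$

With $Y_l:=\hat\sigma^{-\frac{r-1}{2r}}E_l\rho E_l\,\hat\sigma^{-\frac{r-1}{2r}}$, this gives

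$$
Q^*_r(\rho_-\|\hat\sigma)\le21^r\sum_le^{-\alpha l}\operatorname{Tr}Y_l^r.\tag{13}
$$

**Step 2: one block.** Fix $l$. The diagonal blocks of $Y_l$ satisfy

$$
\Pi_kY_l\Pi_k=e^{-k/r}\Lambda\Pi_kE_l\le e^{l-k/r}\Pi_kE_l .
$$

The operators $Z_k:=Y_l^{1/2}\Pi_kY_l^{1/2}$ sum to $Y_l$ and have the same nonzero eigenvalues as these blocks. Hence

$$
\|Z_k\|_\infty\le e^{l-k/r},\qquad\operatorname{Tr}Z_k\le e^{l-k/r}\operatorname{Tr}\Pi_kE_l .
$$

Put $\Sigma_k=\sum_{j\ge k}Z_j$. Summing a geometric series gives $\|\Sigma_k\|_\infty\le(r+1)e^{l-k/r}$. By convexity of $Z\mapsto\operatorname{Tr}Z^r$,

$$
\operatorname{Tr}\Sigma_k^r-\operatorname{Tr}\Sigma_{k+1}^r\le r\operatorname{Tr}Z_k\Sigma_k^{r-1}\le r(r+1)^{r-1}e^{rl-k}\operatorname{Tr}\Pi_kE_l .
$$

Summing over $k$ yields $\operatorname{Tr}Y_l^r\le r(r+1)^{r-1}e^{rl}\operatorname{Tr}\hat\sigma E_l$.

**Step 3: conclusion.** Insert this into (13) and use $\sum_le^{\alpha l}\operatorname{Tr}\hat\sigma E_l=\operatorname{Tr}\hat\sigma\hat\Lambda^\alpha\le eQ_+$. Lemma 3 gives

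$$
Q^{\mathbb M}_\alpha(\rho\|\hat\sigma)\le Q_+\big(e\,21^rr(r+1)^{r-1}\big)^\kappa .
$$

By (11) and (12),

$$
D^{\mathbb M}_\alpha(\rho\|\sigma)-D^*_\alpha(\bar\rho\|\hat\sigma)\le2+\log(r+1)+\frac{1+\log r+r\log21}{r-1}.
$$

The fraction decreases for $r\ge2$ and is below $7.8$ at $r=2$. Also $\log(r+1)\le\log3+\log\alpha$. The total is below $11+\log\alpha$. ∎

## Appendix F: Proof of Theorem 6

**Proof of (a).** We first show that, for $\omega>0$ on $B_1B_2$, a state $\rho_2$ and $\sigma_2>0$,

$$
\operatorname{Tr}_2[(\mathbb 1\otimes\rho_2)\omega^\theta]\le Q^*_\alpha(\rho_2\|\sigma_2)^{1/\alpha}\,\omega_1^\theta,\qquad\omega_1:=\operatorname{Tr}_2[(\mathbb 1\otimes\sigma_2)\omega].\tag{14}
$$

Suppose first that $\rho_2$ and $\sigma_2$ commute, with eigenvalues $a_j$ and $s_j$ in a basis $|j\rangle$. Put $w_j=a_j^\alpha s_j^{1-\alpha}$ and $\omega^{(j)}=\langle j|\omega|j\rangle$. Operator concavity and monotonicity of $t^\theta$ give

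$$
\sum_ja_j\langle j|\omega^\theta|j\rangle\le\sum_{w_j>0}w_j\Big(\frac{s_j\omega^{(j)}}{w_j}\Big)^\theta\le\Big(\sum_jw_j\Big)^{1-\theta}\omega_1^\theta .
$$

This is (14).

For the general case we use the asymptotic pinching method (see [14]). Let $L$ and $L'$ be the left and right sides of (14). Let $\bar\rho_n$ be the spectral pinching of $\rho_2^{\otimes n}$ by $\sigma_2^{\otimes n}$. Then $\rho_2^{\otimes n}\le v_n\bar\rho_n$ with $v_n$ polynomial in $n$, and $Q^*_\alpha(\bar\rho_n\|\sigma_2^{\otimes n})\le Q^*_\alpha(\rho_2\|\sigma_2)^n$.

The commuting case applied to $\omega^{\otimes n}$ gives $L^{\otimes n}\le v_nL'^{\otimes n}$. Hence $\|L'^{-1/2}LL'^{-1/2}\|_\infty\le v_n^{1/n}\to1$, which proves (14).

Since $\operatorname{Tr}(\sigma_1\otimes\sigma_2)\omega=\operatorname{Tr}\sigma_1\omega_1$, Lemma 1 and (14) yield

$$
D^{\mathbb M}_\alpha(\rho_1\otimes\rho_2\|\sigma_1\otimes\sigma_2)\le D^{\mathbb M}_\alpha(\rho_1\|\sigma_1)+D^*_\alpha(\rho_2\|\sigma_2).
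$$

Take $\sigma_2$ to be the center of $\mathscr N_2$ and apply (3).

**Proof of (b).** Iterate (a). Then bound $C^*_\alpha(\mathscr N_i)$ for $i\ge2$ by (4) with $n=1$.

**Proof of (c).** Let $N=\lfloor\log_3d\rfloor-1\ge1$. The output space is $\bigoplus_{k=0}^N\mathbb C^{3^k}$, of dimension at most $d$. Denote the projection onto summand $k$ by $P_k$, its basis vectors by $|k,j\rangle$, and the basis vector of summand $0$ by $|0\rangle$.

A letter $x$ specifies an index $j_k\in\{1,\dots,3^k\}$ and a sign $\epsilon_k$ for each $k=1,\dots,N$. Put

$$
a_k=N^{-1}3^{-\theta k},\qquad a_0=1-\sum_{k=1}^Na_k,\qquad|\psi_x\rangle=\sqrt{a_0}\,|0\rangle+\sum_{k=1}^N\epsilon_k\sqrt{a_k}\,|k,j_k\rangle .
$$

Write $\psi_x=|\psi_x\rangle\langle\psi_x|$. The mechanism is $\mathscr N:x\mapsto(1-\lambda)P_0+\lambda\psi_x$, where $\lambda\in(0,1)$ is chosen below.

*The leakage is small.* Let $\sigma=\frac12P_0+\sum_{k\ge1}(2N3^k)^{-1}P_k$. Its distinct eigenvalues differ by factors of at least $3>e$, so $\mathscr P_\sigma$ pinches onto the summands. Then

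$$
Q^*_\alpha(\mathscr P_\sigma(\psi_x)\|\hat\sigma)\le2^{\alpha-1}a_0^\alpha+\sum_{k=1}^Na_k^\alpha(2N3^k)^{\alpha-1}\le2^\alpha .
$$

By Theorem 5, $Q^{\mathbb M}_\alpha(\psi_x\|\sigma)\le M:=2^\alpha e^{(\alpha-1)c_\alpha}$.

Use $(1-\lambda)P_0+\lambda\sigma$ in (3). Joint convexity of $Q^{\mathbb M}_\alpha$ gives $\mathcal L^{\max}_\alpha(\mathscr N)\le\frac1{\alpha-1}\log(1+\lambda M)$. This is at most $\varepsilon$ for some $\lambda$ depending only on $\alpha$ and $\varepsilon$.

*The capacity is large.* Let $\sigma'>0$ be any state, and put $q_k=\operatorname{Tr}\sigma'P_k$. The uniform average of $\psi_x$ is $\sum_ka_k3^{-k}P_k$. Convexity of $t^{-\theta}$ gives

$$
\max_x\langle\psi_x|\sigma'^{-\theta}|\psi_x\rangle\ge\sum_{k=1}^Na_k(3^{-k}q_k)^{-\theta}=\frac1N\sum_{k=1}^Nq_k^{-\theta}\ge N^\theta .
$$

Also $Q^*_\alpha(\mathscr N(x)\|\sigma')\ge\lambda^\alpha\langle\psi_x|\sigma'^{-\theta}|\psi_x\rangle^\alpha$. By Lemma 2(b), $C^*_\alpha(\mathscr N)\ge\log N+\theta^{-1}\log\lambda$.

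*Composition.* Let $X=(X_1,\dots,X_m)$, and let $\mathscr N_i$ apply $\mathscr N$ to $X_i$. By (3), each $\mathscr N_i$ leaks at most $\varepsilon$. The joint mechanism is $\mathscr N^{\otimes m}$, so by (4) it leaks at least

$$
m\log N+m\theta^{-1}\log\lambda-2-\log(1+m\log d).
$$

Since $N\ge\frac13\log_3d$, this is at least $(m-1)\log\log d-c$. ∎

## Appendix G: Proof of Theorem 7

**Proof of (a).** The first inequality holds because classical secrets are allowed.

Every extension produces a state $\rho_{SB}=\sum_xp(x)\rho_S^x\otimes\rho_B^x$. Its tilted state has the form $\sum_xq(x)\xi_S^x\otimes\rho_B^x$. By (1) and data processing under $x\mapsto\xi_S^x$, every $\sigma>0$ satisfies

$$
H_\alpha(S)+D^*_\alpha(\rho_{SB}\|\mathbb 1\otimes\sigma)\le\max_xD^*_\alpha(\rho_B^x\|\sigma).\tag{15}
$$

With (2) and $\sigma=\sigma_\star$, this gives the bound $C^*_\alpha(\mathscr N)$.

Next let $\sigma>0$ be any state. The coarse pinching of $\mathbb 1\otimes\sigma$ acts on $B$ alone, so

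$$
\begin{aligned}
\mathcal L_\alpha(S\to B)&\le H_\alpha(S)+D^*_\alpha\big((\mathrm{id}\otimes\mathscr P_\sigma)(\rho_{SB})\big\|\mathbb 1\otimes\hat\sigma\big)+c_\alpha\\
&\le\max_xD^*_\alpha(\mathscr P_\sigma(\rho_B^x)\|\hat\sigma)+c_\alpha\\
&\le\max_xD^{\mathbb M}_\alpha(\rho_B^x\|\sigma)+c_\alpha .
\end{aligned}
$$

The first line uses (2) and Theorem 5. The second is (15) for the pinched outputs, and the third is Theorem 5 again. Take the infimum over $\sigma$ and use (3).

**Proof of (b).** By (1) and (2), the leakage is at most $I^*_\alpha(\mathscr E^{\otimes n})$. Gupta and Wilde [19] proved that this equals $nI^*_\alpha(\mathscr E)$ for $\alpha>1$.

For the lower bound we adapt the secret-splitting idea of [2, 3]. Since tilting is a bijection, some $\xi_{RA}$ satisfies $I^{\mathrm A,*}_\alpha(R:B)_{\mathscr E(\xi)}=I^*_\alpha(\mathscr E)$. Choose $\lambda\in(0,1)$ with $\lambda\xi_A^{\otimes n}\le\rho_{A^n}$. For $J\in\mathbb N$, take $S=R^n\oplus\mathbb C^J$ and the extension

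$$
\rho_{SA^n}=\lambda\,\xi_{RA}^{\otimes n}\ \oplus\ \frac{\mathbb 1_J}{J}\otimes\big(\rho_{A^n}-\lambda\xi_A^{\otimes n}\big).
$$

Operators $\omega$ supported on the first summand achieve $\lambda$ times the optimal value of $\operatorname{Tr}\mathscr E(\xi)^{\otimes n}\omega^\theta$. Moreover,

$$
\operatorname{Tr}\rho_S^\alpha=\lambda^\alpha(\operatorname{Tr}\xi_R^\alpha)^n+(1-\lambda)^\alpha J^{1-\alpha}.
$$

As $J\to\infty$, the factors of $\lambda$ cancel in Definition 2. Hence $\mathcal L^{\max,\mathrm q}_\alpha(\mathscr E^{\otimes n})\ge\mathcal L_\alpha(R^n\to B^n)_{\mathscr E(\xi)^{\otimes n}}$, and Theorem 2 completes the proof. ∎
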